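\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\TR{\mathbb{TR}}
\def\T{\mathcal{T}_{\R}}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{On real tropical bases of linear ideals and Radon partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tabera's theorem that the affine polynomials of
minimal support in a linear ideal over the real Puiseux series are a real
tropical basis. A tropical point is lifted to a hyperplane by one rescaling,
and to any smaller space by an induction whose step is one affine dependence.
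The description of the singular points of a real tropical hypersurface
follows.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the real tropicalization of an affine space $V$, which
records the signs and valuations of the coordinates of its points. The main
theorem of Tabera \cite[Theorem 3.13]{Tabera} says that this set is cut out
by the \emph{circuits} of $V$, the affine equations of minimal
support.\footnote{Numbers refer to the arXiv text of November 2013. The result
is usually cited as Theorem 3.14 of the journal version.} His computation of
the real tropical discriminant rests on it. It is quoted in \cite{Jurgens},
\cite{Smith}, and it connects linear spaces with the oriented valuated
matroids studied in \cite{KK}, \cite{ORS}. The positive part in the constant
coefficient case was described earlier in \cite[Proposition 4.1]{AKW},
starting from the characterization of positive tropical varieties in
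\cite{SW}.

The proof in \cite{Tabera} has three stages. Hyperplanes are obtained from a
patchworking theorem. Next, a double induction and a Gauss reduction, with
cases according to the signs and valuations of the pivots, show that the
hyperplanes containing $V$ cut out its tropicalization. A second elimination
then reduces these hyperplanes to circuits.

Our proof uses that \emph{the lifts of a real tropical point form a convex
set}. From \cite[Lemma 3.12]{Tabera} we keep the idea of producing by
induction $n$ points of $V\subseteq\K^n$, each of them right in all
coordinates but one. In codimension at least two these points are affinely
dependent, and the positive part of the dependence is the required lift. This
step is the one in Radon's proof of Helly's theorem \cite{Radon}, and it
replaces the whole Gauss reduction. The induction runs over coordinate
projections, so it meets no equations other than circuits and the second
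elimination disappears. For hyperplanes there is an explicit formula.

The underlying fact of convexity is classical. By a theorem of Camion and
Rockafellar \cite{Camion}, \cite[Theorem 22.6]{Rockafellar}, a subspace of
$\R^n$ meets a product of nonempty intervals as soon as the hyperplane of each
circuit does. Minty \cite{Minty} proved this by elementary linear algebra. We
claim no novelty for our induction as an argument about convex sets, only for
the resulting proof of the tropical theorem. None of the results above is used
in that proof. Nor do we need a separation theorem, initial ideals, oriented
matroids or the residue field.

Section~\ref{sec:prelim} fixes the notation. The theorem is proved in
Section~\ref{sec:basis}, and Section~\ref{sec:singular} deduces from it the
description of the singular locus given in \cite[Theorem 4.4]{Tabera}.

\section{Preliminaries}\label{sec:prelim}

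We follow the notation of \cite{Tabera}. Let
$\K=\bigcup_{m\geq1}\R((t^{1/m}))$. The valuation $v(x)\in\Q$ of a nonzero
series is its least exponent, its sign $s(x)$ is the sign of the corresponding
coefficient, and $v(0)=\infty$. Leading terms of the same sign do not cancel,
so
\begin{equation}\label{eq:min}
v(x+y)=\min\{v(x),v(y)\}\qquad\text{for all }x,y\geq0.
\end{equation}

\begin{definition}
Let $\TR=\{1,-1\}\times\R$, with the product
$(i,a)\odot(j,b)=(ij,a+b)$. The two entries of $p\in\TR$ are its
\textbf{sign} and its \textbf{modulus} $|p|$, and $a^\pm$ stands for
$(\pm1,a)$. For $x\in\K^*$ put $\trop(x)=(s(x),v(x))$. All this notation
extends to vectors coordinate by coordinate.

A \textbf{lift} of $p\in\TR^n$ is a point $b\in(\K^*)^n$ with $\trop(b)=p$.
Lifts exist exactly when $|p|\in\Q^n$, and then we call $p$
\textbf{rational}. The \textbf{real tropicalization} $\trop(V)$ of
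$V\subseteq\K^n$ is the closure in $\TR^n$ of the set of points having a lift
in $V$.
\end{definition}

\begin{definition}
Let $f=\bigoplus_{\ell\in A}a_\ell w^\ell$ be a formal sum, with
$A\subseteq\Z^n$ finite and nonempty and $a_\ell\in\TR$. The \textbf{real
tropical hypersurface} $\T(f)$ is the set of $p\in\TR^n$ such that both signs
occur among the terms $a_\ell\odot p^\ell$ of least modulus. For a nonzero
polynomial $F=\sum_{\ell\in A}c_\ell x^\ell$ with $c_\ell\in\K^*$, put
$\trop(F)=\bigoplus_{\ell\in A}\trop(c_\ell)w^\ell$ and $\T(F)=\T(\trop(F))$.
\end{definition}

Given $F$ and $b\in(\K^*)^n$, write $F(b)=F^+(b)-F^-(b)$, where $F^+(b)$ is
the sum of the positive terms $c_\ell b^\ell$ and $-F^-(b)$ is the sum of the
negative ones.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] For $F\neq0$, we have $\trop(b)\in\T(F)$ if and only if
$v(F^+(b))=v(F^-(b))<\infty$. In particular, this holds if $F(b)=0$.
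\item[(b)] Let $y_1,\ldots,y_k$ be lifts of $p\in\TR$, and let
$\mu_1,\ldots,\mu_k\in\K$ be positive with sum $1$. Then $\sum\mu_iy_i$ is a
lift of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:min}, $v(F^+(b))$ is the least valuation of a positive term
and $v(F^-(b))$ is the least valuation of a negative term.

(b) All the summands have the sign of $p$. By \eqref{eq:min}, their sum has
valuation $|p|+\min_iv(\mu_i)=|p|+v(1)=|p|$.
\end{proof}

The following standard fact takes care of the closure in the definition of
$\trop(V)$.

\begin{lemma}\label{lem:closure}
If the coefficients of $f_1,\ldots,f_r$ have rational moduli, then
$X=\bigcap_j\T(f_j)$ is the closure of its set of rational points.
\end{lemma}
\begin{proof}
Fix the signs of $p$, and choose in each $f_j$ two terms of opposite signs.
That the chosen terms have least modulus is a system of non-strict rational
linear inequalities in $|p|$. The set $X$ is the union of the solution sets of
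these finitely many systems, so it is closed. Given a solution $w$, the
inequalities that are equalities at $w$ define a rational affine space. Its
rational points are dense in it, and those close to $w$ satisfy the remaining
inequalities too.
\end{proof}

\section{Real Tropical Bases of Linear Ideals}\label{sec:basis}

Throughout this section $V\subseteq\K^n$ is a nonempty affine space and
$I\subseteq\K[x_1,\ldots,x_n]$ is its ideal. We do not require that $V$ meets
the torus. When it does, $I$ is also the ideal of $V\cap(\K^*)^n$.

\begin{definition}
A \textbf{real tropical basis} of $I$ is a finite system of generators
$F_1,\ldots,F_r$ with $\trop(V)=\bigcap_j\T(F_j)$. A \textbf{circuit} of $V$
is a nonzero polynomial $c_0+c_1x_1+\cdots+c_nx_n\in I$ whose support
$\{i\ |\ c_i\neq0\}\subseteq\{0,\ldots,n\}$ is minimal, under inclusion, among
such polynomials.
\end{definition}

We treat hyperplanes first and then reduce the general case to them.

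\begin{lemma}\label{lem:hyperplane}
Let $F=c_0+c_1x_1+\cdots+c_nx_n\neq0$. Every rational $p\in\T(F)$ has a lift
at which $F$ vanishes.
\end{lemma}
\begin{proof}
Replacing $F$ by $-F$ if necessary, suppose that $c_0\geq0$. Take any lift $b$
of $p$. By Lemma~\ref{lem:basic}(a), $u=F^+(b)/F^-(b)$ is positive of
valuation zero. Multiply by $u$ each coordinate $b_i$ with $c_ib_i<0$. The
new point is still a lift of $p$, and the value of $F$ there is
$F^+(b)-uF^-(b)=0$.
\end{proof}

\begin{lemma}\label{lem:lift}
If $p\in\TR^n$ is rational and lies in $\T(F)$ for every circuit $F$ of $V$,
then $p$ has a lift in $V$.
\end{lemma}
\begin{proof}
We use induction on $n$. The claim is trivial for $V=\K^n$. If $V$ is a
hyperplane, its equation is a circuit and Lemma~\ref{lem:hyperplane} applies.
These two cases cover $n\leq1$.

Let $\dim V\leq n-2$, and let $\pi_i$ be the projection that forgets the
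$i$-th coordinate. The ideal of $\pi_i(V)$ consists of the elements of $I$ in
which $x_i$ does not appear, so each circuit of $\pi_i(V)$ is a circuit of
$V$. By induction, $\pi_i(p)$ has a lift in $\pi_i(V)$. This gives points
$a_i=(a_{i1},\ldots,a_{in})\in V$, $1\leq i\leq n$, with
\[\trop(a_{ij})=p_j\qquad\text{for all }j\neq i.\]
Any $n$ points of $V$ are affinely dependent, so there are $\lambda_i\in\K$,
not all zero, with $\sum\lambda_i=0$ and $\sum\lambda_ia_i=0$. Scale them so
that the positive ones add up to $1$. Then
\[z=\sum_{\lambda_i>0}\lambda_ia_i=\sum_{\lambda_i<0}(-\lambda_i)a_i\]
is a point of $V$, written in two ways as a convex combination. For each $j$,
at least one of the two sums omits the index $j$. That sum expresses $z_j$ as
a convex combination of lifts of $p_j$, so $\trop(z_j)=p_j$ by
Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{theorem}[Tabera]\label{thm:main}
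The circuits of $V$, taken up to scalars, are a real tropical basis of $I$.
\end{theorem}
\begin{proof}
The support of a nonzero affine polynomial $G\in I$ contains that of some
circuit $F$, and $G-cF$ has smaller support than $G$ for a suitable $c\in\K$.
Repeating this, $G$ is a linear combination of circuits. If $G$ is itself a
circuit, then $G=cF$. As $I$ is generated by its affine polynomials, the
circuits generate $I$, and up to scalars there are finitely many, say
$F_1,\ldots,F_r$.

By Lemmas~\ref{lem:basic}(a) and~\ref{lem:lift}, the points with a lift in $V$
are exactly the rational points of $\bigcap_j\T(F_j)$. Now take closures and
apply Lemma~\ref{lem:closure}.
\end{proof}

\begin{example}
Let $V=\{x_1+x_3=x_2+x_4=3\}\subseteq\K^4$ and $p=(0^+,0^+,0^+,0^+)$. The
points
\[\begin{aligned}
a_1&=(-1,1,4,2),&\quad a_2&=(1,-2,2,5),\\
a_3&=(3,1,0,2),&\quad a_4&=(1,4,2,-1)
\end{aligned}\]
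lie in $V$, and $a_i$ fails to be a lift of $p$ only in its $i$-th coordinate.
The dependence $a_1+a_3=a_2+a_4$ gives the lift $z=(1,1,2,2)$, where the
diagonals of the quadrilateral cross.
\end{example}

\begin{remark}
The proofs of Lemmas~\ref{lem:basic}, \ref{lem:hyperplane}
and~\ref{lem:lift} use only the field operations, the order and
\eqref{eq:min}. Hence they are valid over any ordered field with a valuation
satisfying \eqref{eq:min}, if ``rational'' is read as ``with moduli in the
value group''. The field need not be real closed.
\end{remark}

\section{The Real Tropical Discriminant}\label{sec:singular}

We now recover the application for which Theorem~\ref{thm:main} was proved.
The reduction to a linear space is that of \cite{DT}, \cite{Tabera}. Fix
$f=\bigoplus_{\ell\in A}a_\ell w^\ell$ with all $|a_\ell|\in\Q$, as is
necessary for $f$ to come from a polynomial over $\K$.

\begin{definition}
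A point $p\in\TR^n$ is a \textbf{singular point} of $f$ if some $F$ with
$\trop(F)=f$ vanishes, together with its first partial derivatives, at some
lift of $p$.
\end{definition}

\begin{definition}
Let $\mathcal{L}$ be the set of affine functions with integer coefficients
that do not vanish on all of $A$. The \textbf{Euler derivative} of $f$ with
respect to $L\in\mathcal{L}$ is
\[\frac{\partial f}{\partial L}=\bigoplus_{\ell\in A,\ L(\ell)\neq0}
\bigl(\trop(L(\ell))\odot a_\ell\bigr)w^\ell.\]
Here $\trop(L(\ell))$ is $0^+$ or $0^-$, so $f$ has finitely many Euler
derivatives.
\end{definition}

A singular point has a lift, so it is rational. As for $\trop(V)$, the points
of irrational modulus enter by taking the closure.

\begin{theorem}[Tabera]
The singular points of $f$ are the rational points of
\[\bigcap_{L\in\mathcal{L}}\T\left(\frac{\partial f}{\partial L}\right),\]
and their closure is the whole intersection.
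\end{theorem}
\begin{proof}
Consider the linear space
\[V=\Bigl\{y\in\K^A\ \Big|\ \sum_{\ell\in A}y_\ell=0,\quad
\sum_{\ell\in A}\ell_iy_\ell=0\ \text{ for }1\leq i\leq n\Bigr\}.\]
For $F=\sum c_\ell x^\ell$ and $P\in(\K^*)^n$, these equations at
$y=(c_\ell P^\ell)_{\ell\in A}$ read $F(P)=0$ and
$P_i\frac{\partial F}{\partial x_i}(P)=0$. Let $p$ be rational and put
$q=(a_\ell\odot p^\ell)_{\ell\in A}$. If $p$ is singular, then $q$ has a lift
in $V$. Conversely, if $y\in V$ lifts $q$, any lift $P$ of $p$ and the
coefficients $c_\ell=y_\ell P^{-\ell}$ show that $p$ is singular.

The affine polynomials vanishing on $V$ are the forms
$E_L=\sum_{\ell\in A}L(\ell)y_\ell$, with $L$ an affine function over $\K$.
Every circuit $E_L$ is proportional to a form coming from $\mathcal{L}$.
Indeed, write $L=\sum_k\theta_kL_k$, where the $L_k$ have integer coefficients
and the $\theta_k\in\K$ are linearly independent over $\Q$. Each $L_k$
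vanishes at the points of $A$ where $L$ does. So some $E_{L_k}$ is nonzero
with support inside that of $E_L$, and by minimality it is proportional to
$E_L$.

By Lemmas~\ref{lem:basic}(a) and~\ref{lem:lift}, $q$ therefore has a lift in
$V$ if and only if $q\in\T(E_L)$ for all $L\in\mathcal{L}$. The terms of
$\trop(E_L)$ at $q$ are the terms of $\partial f/\partial L$ at $p$, which
proves the first claim. The second follows from Lemma~\ref{lem:closure}.
\end{proof}

\end{document}
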